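\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\En}{\mathsf E}
\newcommand{\en}{\mathsf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\ind}{\operatorname{ind}}

\title{\textbf{Seiberg--Witten and near-symplectic Gromov invariants via excision}}
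\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerig showed that the Seiberg--Witten invariants of a closed minimal near-symplectic 4-manifold agree modulo 2 with counts of pseudoholomorphic curves in the complement of the zero circles. We give a simpler proof, which does not construct solutions from curves. Taubes' compactness theorem assigns a local Seiberg--Witten count to each isolated holomorphic current. We prove an excision formula for these counts, evaluate them for closed curves on ruled surfaces, and reduce punctured curves to closed ones by capping off their ends. The non-minimal version of the theorem is included.
\end{abstract}

\section{Introduction}

This paper gives a new proof of Gerig's extension \cite{G2} of Taubes' theorem ``$SW=Gr$'' \cite{Tbook} to 4-manifolds that need not be symplectic.

Let $X$ be a closed connected oriented 4-manifold with $b^2_+(X)\ge1$. Let $\omega$ be a closed 2-form, self-dual for some metric, which vanishes transversally along $N\ge0$ untwisted circles. Removing a suitable neighborhood $\cN$ of the circles leaves a symplectic manifold $X_0$, whose concave boundary $Y$ consists of $N$ copies $Y_k$ of $S^1\times S^2$. Over $X_0$, a spin-c structure $\s$ on $X$ has positive spinor bundle $E\oplus K^{-1}E$. Write $Z_\s\in H_2(X_0,\partial X_0)$ for the dual of $c_1(E)$. The invariant $Gr_{X,\omega}(\s)$ of \cite{G1} counts holomorphic currents of class $Z_\s$ in the completion $\overline X_0$.

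\begin{theorem}[Gerig]\label{main}
Suppose that $e\cdot Z_\s\ge-1$ for every class $e$ of a symplectic $(-1)$-sphere in $X_0$, which is no condition if $X$ is minimal. Then
\[
Gr_{X,\omega}(\s)=SW_X(\s)\quad\text{in }\Lambda^*H^1(X;\ZZ)\otimes\ZZ/2 .
\]
When $b^2_+(X)=1$, the right side is taken in the chamber determined by $\omega$.
\end{theorem}

The proof in \cite{G2} grafts vortices onto each curve, corrects them to solutions, builds Kuranishi models over multiply covered planes and tori, and shows that every solution arises in this way. This requires reopening and merging the constructions of \cite{Tbook} and of the series beginning with \cite{TI}. We replace all of that by three observations.

\begin{enumerate}
\item Compactness alone divides the solutions among the holomorphic currents. The share $\nu(\cC)\in\ZZ/2$ of a current $\cC$ does not change under deformations that keep $\cC$ isolated. Away from $\cC$ the equations obey a maximum principle, so a closed component can be moved to another manifold without changing its share.
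\item A closed curve can therefore be moved to a ruled surface and deformed to a complex curve, where $\nu=1$. Two elementary bifurcations account for the walls met on the way, and they produce Taubes' weights for multiply covered tori.
\item Punctured curves can be closed up by a union $\mathcal D$ of planes in an auxiliary cobordism. The resulting curves are embedded and have multiplicity one, even if we start from a multiply covered plane. Thus $\nu(\cC)\nu(\mathcal D)=1$, which forces $\nu(\cC)=1$.
\end{enumerate}

\begin{remark}
We use no result of \cite{G2}. Besides standard gauge theory and curve theory, we quote the construction of $Gr_{X,\omega}$ and the three theorems of Section~\ref{review}. The first two are also inputs to \cite{G2}, and the third is the classical description of solutions on a K\"ahler surface. Vortex gluing enters only through the published isomorphism between embedded contact homology (ECH) and monopole Floer cohomology of $Y$, of which we need just the statement. For $N=0$ it does not enter at all.
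\end{remark}

\subsection{Outline and earlier work}

Section~\ref{review} collects the gauge theory that we quote. Sections~\ref{local}, \ref{closed} and~\ref{equating} carry out the three steps above. Section~\ref{relation} passes from $X_0$ to $X$ by stretching the neck, as in \cite{G2}. The appendix proves an energy bound on non-exact cobordisms.

Several ideas are borrowed. Rewriting the equations in terms of a self-dual 2-form, where the spinor is nonzero, goes back to Donaldson \cite{Do}. The cyclic permutation in our excision argument is Bauer's device for connected sums \cite{Ba}. Jabuka \cite{Ja} combined solutions concentrated on disjoint curves by a gluing construction. The bifurcations in Section~\ref{closed} are those by which Taubes proved the invariance of his curve count \cite{Tcount}. Using compactness to hold a count fixed during a deformation is familiar from Hutchings--Taubes \cite{HT}. A comparison parallel to \cite{G2}, for periodic Floer homology and again based on Taubes' constructions, is due to Chen \cite{Ch}.

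\subsection{The near-symplectic Gromov invariants}

We use the standard language of ECH \cite{Hu}, with $\ZZ/2$ coefficients. Let $d(\s)$ be the expected dimension of the Seiberg--Witten moduli space. Fix $p$ loops and $\frac12(d(\s)-p)$ points in $X_0$, all disjoint, and call them the \emph{constraints}. Both invariants vanish by definition in degrees $p$ for which this is impossible. For an admissible orbit set $\Theta$, let $\cM(\Theta)$ be the set of holomorphic currents in $\overline X_0$ which are asymptotic to $\Theta$, have class $Z_\s$ and ECH index $I=d(\s)$, and meet every constraint.

In \cite[\S3]{G1} one chooses $\cN$, a contact form $\lambda$ on $Y$, a number $L$, and a generic almost complex structure $J$, with the following properties.

\begin{itemize}
\item[(G1)] The form $\lambda$ is nondegenerate and $(\lambda,J)$ is $L$-flat. An embedded orbit of action $\ell<L$ is positive hyperbolic or elliptic. An elliptic one has a neighborhood with coordinates $(t,z)\in S^1\times\CC$ in which
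\[
\lambda=\tfrac{\ell}{2\pi}\big((1-\theta|z|^2)\,dt+\tfrac i2(z\,d\bar z-\bar z\,dz)\big),\qquad 0<\theta<\ell/L,
\]
and the $(1,0)$-forms on $\RR\times Y$ are spanned by $ds+i\lambda$ and $dz-i\theta z\,dt$.
\item[(G2)] The negative end of any holomorphic current of class $Z_\s$ has action less than $L$.
\item[(G3)] Each $\cM(\Theta)$ is finite. A broken current with the same end, class, total index and constraints has no nontrivial symplectization level.
\item[(G4)] The components of a current $\sum d_kC_k\in\cM(\Theta)$ are embedded and disjoint, and each constraint is met once. Each $C_k$ is rigid and transversely cut out subject to the constraints it meets, so $\sum\ind C_k=d(\s)$. Moreover $d_k=1$ unless $C_k$ is \emph{special}, meaning that it has index zero and is either a torus or a plane asymptotic to an embedded elliptic orbit. The normal operator of a special torus is invertible on all unbranched covers of degree at most $d_k$.
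\end{itemize}
After lowering $L$ slightly, we may assume that no orbit set has action exactly $L$.

The weight of a current is $q(\cC)=\prod q(C_k,d_k)$. Modulo 2, the only factors that can differ from 1 come from multiply covered tori $T$. Twist the normal operator of $T$ by the four flat real line bundles. Each twist has a sign, given by its spectral flow to an invertible complex linear operator. If the untwisted sign is $\pm$ and $k$ of the other three are negative, then $\sum_d q(T,d)\zeta^d=f_k^{\pm1}$, where \cite{Tcount}
\[
f_0=\frac1{1-\zeta},\qquad f_1=1+\zeta,\qquad f_2=\frac{1+\zeta}{1+\zeta^2},\qquad f_3=\frac{(1+\zeta)(1-\zeta^2)}{1+\zeta^2}.
\]
Let $\epsilon(T)$ be the product of all four signs. Modulo 2 these formulas become
\begin{equation}\label{weights}
\sum_d q(T,d)\,\zeta^d=(1+\zeta)^{-\epsilon(T)}.
\end{equation}

The \emph{Gromov cycle} is $\Phi_{Gr}=\sum_\Theta\sum_{\cC\in\cM(\Theta)}q(\cC)\,\Theta$. On each $Y_k$, the orbit sets in this sum represent the generator of $H_1(Y_k)$ that corresponds to the torsion spin-c structure. In that homology class, the ECH of $Y$ has rank one in its lowest nonzero degree. The value of $Gr_{X,\omega}(\s)$ on the chosen loops is the coefficient of $[\Phi_{Gr}]$ there. That $\Phi_{Gr}$ has this degree is part of what we prove.

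\section{Review of gauge theory}\label{review}

\subsection{The equations}

A \emph{background} is a closed symplectic 4-manifold or a completed strong symplectic cobordism $(W,\omega)$, together with an admissible $J$, a metric conformal to $\omega(\cdot,J\cdot)$, and a self-dual 2-form $\mu$. Let $\widehat\omega$ be the fundamental 2-form of the metric. As in \cite{HT}, we parametrize the ends so that, far out, $\omega$ is a constant multiple of $d(e^{2s}\lambda)$ and $\widehat\omega=ds\wedge\lambda+\frac12d\lambda$. We also consider a family $W_R$, made from two cobordisms by inserting such a cylinder of length $2R$ as a neck.

Each component of our backgrounds has at most one positive end, and each component of a neck separates. All contact forms are nondegenerate. \emph{All spin-c structures are torsion on the ends, and on any neck that is being stretched.}

For $r>0$, a connection $A$ on $E$, and a section $\psi=(\alpha,\beta)$ of $E\oplus K^{-1}E$, Taubes' equations are
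\begin{equation}\label{SW}
D_A\psi=0,\qquad F_A^+=\tfrac r2\big(\rho(\psi)-i\widehat\omega\big)+i\mu .
\end{equation}
The quadratic map $\rho$ satisfies $\rho(1,0)=i\widehat\omega$, and $D_A(1,0)=0$ for the trivial connection. On the ends and necks, outside a fixed compact set, $\mu$ is the translation invariant form prescribed in \cite{TI,HT}. It includes their curvature term for $K^{-1}$. Elsewhere $\mu$ is arbitrary.

On a cylinder, \eqref{SW} is the downward gradient flow of
\begin{equation}\label{action}
\fa=cs(A)-\frac r2\En+r\int_Y\langle D_A\psi,\psi\rangle,\qquad \En=\int_Y\lambda\wedge iF_A .
\end{equation}
Here $cs$ collects the Chern--Simons term and the term linear in $\mu$, and $\En$ is the \emph{energy}. By the torsion assumption $\fa$ is gauge invariant. Its critical points are \emph{monopoles}. An \emph{instanton} is a solution on $W$ with $\fa$ bounded along the ends.

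\subsection{Compactness}

\begin{theorem}[Taubes]\label{compact}
Consider instantons with $r_n\to\infty$ in a fixed spin-c structure, on a compact family of backgrounds or on the family $W_R$. Assume that the forms $\mu$ are bounded in $C^\infty$ and that the limits at positive ends have bounded energy. Then $\En$ is uniformly bounded on all slices of the ends and necks, $\sup|\beta_n|\to0$, and $\sup|\alpha_n|\le1+o(1)$.

A subsequence converges to a broken holomorphic current in the following sense. For each $c\in[0,1)$, the sets $\{|\alpha_n|\le c\}$ converge in Hausdorff distance to the levels, after suitable translations, and to trivial cylinders between and beyond the levels. The multiplicity of a component is the winding number of $\alpha_n$ around its meridian. The energies of the limiting monopoles converge to $2\pi$ times the actions of the corresponding orbit sets.
\end{theorem}

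This is proved in \cite{Tcpt} for closed manifolds, in \cite{TIV} for symplectizations, and in \cite[\S7]{HT} for exact cobordisms and necks. The non-exact case is due to Hutchings and is quoted in \cite{G2} from an unpublished manuscript. It differs only in an energy bound, which we prove in the appendix. Constant instantons give the corresponding statement for monopoles.

\subsection{Taubes' isomorphism}

\begin{theorem}[Taubes; Cristofaro-Gardiner]\label{iso}
Let $(Y,\lambda,J,L)$ be as in {\rm(G1)}, and let $r$ be large.
\begin{itemize}
\item[(a)] The monopoles of energy less than $2\pi L$ are irreducible and nondegenerate. There is exactly one of them, $\fc_\Theta$, for each admissible orbit set $\Theta$ of action less than $L$, and it converges to $\Theta$ as $r\to\infty$.
\item[(b)] For small generic abstract perturbations, $\Theta\mapsto\fc_\Theta$ is an isomorphism from the $L$-filtered ECH complex onto a subcomplex of $\widehat{CM}{}^{-*}(Y)$. It is compatible with an isomorphism $ECH_*(Y)\cong\widehat{HM}{}^{-*}(Y)$ of relatively graded groups.
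\item[(c)] The index of an instanton asymptotic to such monopoles is the ECH index of the relative homology class of $\alpha^{-1}(0)$.
\end{itemize}
\end{theorem}

For (a) and (b) see \cite[\S4]{TI} and \cite[\S3]{HT}, and for (c) see \cite[Theorem 5.1]{CG}. The complexes of a disconnected manifold are tensor products. Part (a) also applies to any nondegenerate contact form when $L$ is below the shortest action, and then gives a monopole $\fc_\varnothing$.

\subsection{K\"ahler surfaces}

\begin{theorem}[{\cite{Br}, \cite[Theorem 2.1]{FM}}]\label{kahler}
On a closed K\"ahler surface, with $\mu=0$ and $r$ large, the map $[A,\psi]\mapsto\alpha^{-1}(0)$ is a bijection from solutions of \eqref{SW} to effective divisors $\Sigma$ dual to $c_1(E)$. Restricting the variation of $\alpha$ to $\Sigma$ identifies the kernel of the linearization with $H^0(\mathcal O_\Sigma(\Sigma))$. The cokernel vanishes if $H^1(\mathcal O_\Sigma(\Sigma))=0$.
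\end{theorem}

\section{Local Seiberg--Witten counts}\label{local}

\subsection{Isolating windows}

Assign an orbit set to each end of a background $W$. On $Y$ it is admissible with action less than $L$, and on any other contact manifold it is empty. Call it $\Theta$. Let $\cT$ be a union of disjoint solid tori around its orbits. By nondegeneracy we can take them so thin that $\Theta$ is the only orbit set in $\overline\cT$ homologous to $\Theta$ there.

\begin{definition}
A \emph{window} consists of the following data:
\begin{itemize}
\item an open set $U\subset W$ whose closure is a manifold with corners, equal to a ray times $\cT$ far out on the ends;
\item a relative homology class of surfaces in $U$ asymptotic to $\Theta$;
\item finitely many constraints $Q_i$, which are points, loops, or arcs with endpoints outside $\overline U$.
\end{itemize}
The \emph{currents of $U$} are the holomorphic currents in $\overline U$ that have the given class and meet every $Q_i$. The window is \emph{isolating} if they all lie in $U$.
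\end{definition}

Let $\cZ(U)$ be the space of tuples $([A,\psi],(w_i))$, with $w_i\in Q_i\cap U$, such that $(A,\psi)$ is asymptotic to $\fc_\Theta$,
\begin{equation}\label{half}
D_A\psi=0,\qquad \inf_{W\setminus U}|\alpha|>\tfrac12,
\end{equation}
and the zero set of $\alpha$ has the given class in $U$. We take $A$ in $L^2_k$ and $\psi$ in $L^2_{k+1}$ for large $k$. The linearized Dirac equation is surjective by unique continuation, so $\cZ(U)$ is a Banach manifold. The curvature equation in \eqref{SW}, together with the conditions $\alpha(w_i)=0$, defines a Fredholm section over it. Let $\nu(U)\in\ZZ/2$ be the degree of this section, taken to be zero if the index is nonzero.

The next lemma justifies this definition. \emph{Every identity involving $\nu$ is asserted for all sufficiently large $r$.} We use only finitely many such identities.

\begin{lemma}\label{degree}
Let $U$ be isolating for a compact connected family of backgrounds and constraints, and let $\mu$ range over a $C^\infty$-bounded set.
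\begin{itemize}
\item[(a)] For large $r$ the zero set is compact and $\nu(U)$ is the same throughout the family. Moreover $|\alpha|\to1$ and $\beta\to0$ uniformly off $U$, even for solutions with equality allowed in \eqref{half}.
\item[(b)] If isolating windows $U_j\subset U$ partition the currents of $U$, then $\nu(U)=\sum\nu(U_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take solutions with $r_n\to\infty$, allowing equality in \eqref{half}, and apply Theorem~\ref{compact}. Each symplectization level lies in $\RR\times\overline\cT$. Both of its ends are $\Theta$, so it has zero $d\lambda$-energy and is trivial. The remaining level is a current of $U$, and hence has positive distance from $W\setminus U$. This proves the convergence in (a). It also proves (b), since for large $r$ each zero then lies in exactly one of the open subsets $\cZ(U_j)$.

Similarly, consider monopoles of bounded energy whose zero sets lie in $\cT$ and are homologous to $\Theta$ there. They converge to $\Theta$, so they equal $\fc_\Theta$ for large $r$ by Theorem~\ref{iso}(a). Now fix a large $r$. By the usual compactness theorem \cite[\S24]{KM}, a sequence of zeros has a broken limit, and it can break only at $\fc_\Theta$. Since $\fa$ is single valued, every flow line from $\fc_\Theta$ to itself is constant. The limit is therefore unbroken, and it lies in $\cZ(U)$ by the first paragraph. So the zero set is compact over the whole family, and the degree is constant.
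\end{proof}

Call a current $\cC$ \emph{isolated} if it is the only current of a thin window around it, and write $\nu(\cC)$ for the count of that window. By (b), the choice of window does not matter.

\begin{lemma}\label{stretch}
Let $U^+$ and $U^-$ be isolating windows in the two cobordisms that form $W_R$, with the same $\Theta$ and $\cT$ on the neck. Suppose that their union $U_R\subset W_R$ is isolating for all $R\ge R_0$. Then $\nu(U_{R_0})=\nu(U^+)\,\nu(U^-)$.
\end{lemma}

\begin{proof}
The preceding proof is uniform in $R\in[R_0,\infty]$. So we may fix a large $r$ for which $\nu(U_R)$ is independent of $R$, and for which zeros converge to pairs of zeros in $\cZ(U^+)\times\cZ(U^-)$ as $R\to\infty$. By unique continuation, a small generic change of $\mu$ on a compact set makes both factors transverse, including their constraints. The ordinary gluing theorem at a nondegenerate irreducible monopole \cite[\S19, \S26]{KM} then identifies the zeros for large $R$ with these pairs.
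\end{proof}

\subsection{The equations away from the curves}

Where $\alpha\ne0$, trivialize $E$ so that $\alpha>0$, and put $v=\rho(\psi)-i\widehat\omega$. The form $v$ is a coordinate on such spinors near $(1,0)$. Clifford multiplication $a\mapsto a\cdot\psi$ is an isomorphism from $iT^*W$ to the negative spinors. The Dirac equation thus determines $A$ algebraically from $\psi$ and $\nabla\psi$. Consequently, \emph{solutions of the Dirac equation with $\psi$ near $(1,0)$, modulo gauge, are the same as arbitrary small sections $v$ of $i\Lambda^+$.}

Write the Weitzenb\"ock formula as $\nabla_A^*\nabla_A\psi+\mathcal R\psi+F_A^+\cdot\psi=0$. The polarization of $\rho$ satisfies $\rho(f\cdot\psi,\psi)=2|\psi|^2f$ for $f\in i\Lambda^+$. Hence
\[
\nabla^*\nabla\rho(\psi)=-4|\psi|^2F_A^+-2\rho(\mathcal R\psi,\psi)-2\sum_j\rho(\nabla_{A,j}\psi),
\]
and the curvature equation becomes
\begin{equation}\label{veq}
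\cP(v):=\nabla^*\nabla v+2r|\psi|^2v-G(v,\nabla v)=-4i|\psi|^2\mu .
\end{equation}
Here $G$ is smooth, independent of $r$, and at most quadratic in $\nabla v$. Also $G(0,0)=0$, because $v=0$ gives the trivial connection.

\begin{lemma}\label{decay}
Let a tuple $\bv$ of self-dual forms on a compact domain $\Omega$ satisfy
\[
\nabla^*\nabla\bv+rM(\bv)\bv=G(\bv,\nabla\bv).
\]
Assume that $G$ has the properties just listed, and that $M\ge1$ is a smooth symmetric matrix function independent of $r$. There is $\delta>0$ such that, if $|\bv|\le\delta$, then $\bv$ and all its derivatives are $O(e^{-c\sqrt r})$ on each compact subset of the interior, for some $c>0$.
\end{lemma}

\begin{proof}
Pairing with $\bv$ gives
\[
\tfrac12d^*d|\bv|^2+|\nabla\bv|^2+r|\bv|^2\le C\big(|\bv|^2+|\bv||\nabla\bv|+\delta|\nabla\bv|^2\big).
\]
If $C\delta\le\frac12$ and $r$ is large, then $d^*d|\bv|^2+r|\bv|^2\le0$. The maximum principle gives the bound on $\bv$. For the derivatives, use interior $L^p$ estimates on unit balls of the metric multiplied by $r$. The quadratic term is absorbed by the inequality $\|\nabla\bv\|_{L^{2p}}^2\le C\|\bv\|_{L^\infty}\|\bv\|_{L^p_2}$ when $\delta$ is small, and bootstrapping does the rest.
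\end{proof}

\begin{lemma}\label{empty}
If $\Theta$ is empty, then $\nu(\varnothing)=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{degree}, the solutions in question have $\sup|v|\to0$. Multiply the metric by $r$. The interior estimates just used show that $v\to0$ in $C^{2,1/2}$. Equation \eqref{veq} now says that $(\nabla^*\nabla+2)v$ is a sum of terms at least quadratic in $(v,\nabla v)$ and terms with coefficients $O(r^{-1/2})$. The operator $\nabla^*\nabla+2$ has a uniformly bounded inverse. So the contraction principle gives exactly one small solution, and it is nondegenerate. On a symplectization the unique small solution is $\fc_\varnothing$. The same contraction in an exponentially weighted norm shows that the solution on $W$ is asymptotic to it.
\end{proof}

\subsection{Excision}

\begin{prop}\label{excision}
Let $U'$ and $U''$ be isolating windows in $W$ with disjoint closures, each missing the constraints of the other. Suppose that $\overline{U'}$ is compact, and that a neighborhood of it is identified, preserving $\omega$ and $J$, with an open subset of a closed background $S$. Then
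\[
\nu_W(U'\sqcup U'')=\nu_S(U')\,\nu_W(U'').
\]
\end{prop}

\begin{proof}
Inside that neighborhood, choose a compact domain containing $\overline{U'}$ and missing $\overline{U''}$, with a boundary collar $\Omega$ disjoint from $\overline{U'}$. By Lemma~\ref{degree} we may assume that the two metrics agree and that $\mu=0$ on this domain. Consider
\[
\cZ_0=\cZ_W(U'\sqcup U'')\times\cZ_S(\varnothing)\times\cZ_S(\varnothing),\qquad
\cZ_1=\cZ_W(U'')\times\cZ_S(U')\times\cZ_S(\varnothing).
\]
A point of either space restricts on $\Omega$ to a triple $\bv=(v_1,v_2,v_3)$. Shrink both spaces by requiring $\sup_\Omega|\bv|<\delta$. For large $r$ this loses no zeros. By Lemma~\ref{empty}, it suffices to show that the two product sections have the same degree.

Choose $O\colon\Omega\to SO(3)$ equal to the identity near the outer boundary of $\Omega$, and equal to the cyclic permutation $(v_1,v_2,v_3)\mapsto(v_3,v_1,v_2)$ near the inner boundary. Define a diffeomorphism $\cZ_0\to\cZ_1$ as follows. Outside the domain, change nothing. On $\Omega$, replace $\bv$ by $O\bv$. On the rest of the domain, permute the three configurations cyclically. The line bundles are glued by their trivializations over $\Omega$.

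Up to an automorphism of their target, the two sections now differ only on $\Omega$. There they read $\cP(\bv)$ and $O^{-1}\cP(O\bv)$, with $\cP$ acting componentwise. Join them by
\begin{equation}\label{homotopy}
(1-t)\,\cP(\bv)+t\,O^{-1}\cP(O\bv),\qquad 0\le t\le1 .
\end{equation}
The difference $\cP(\bv)-O^{-1}\cP(O\bv)$ has order one and is supported in a compact subset of the interior of $\Omega$. So this is a homotopy of Fredholm sections.

It remains to show that its zero set is compact. Take a zero, allowing equality in the inequalities that define $\cZ_0$. Lemma~\ref{decay} applies to \eqref{homotopy}, so the difference just mentioned is $O(e^{-c\sqrt r})$ with all derivatives. Each of the three configurations therefore solves \eqref{SW} on its \emph{original} manifold, with $\mu$ changed by an exponentially small form supported in $\Omega$. By Lemma~\ref{degree}(a), such solutions lie in a compact set on which all the inequalities are strict.
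\end{proof}

In particular, $\nu$ is multiplicative on disjoint closed currents. Taking $U''=\varnothing$ shows that the count of a closed current does not depend on the closed background containing it.

\section{Local counts of closed curves}\label{closed}

Let $C$ be a closed connected embedded holomorphic curve. Suppose that it meets each of its constraints $Q_i$ at one point $w_i$ and is tangent to none. Let $D_C$ be its normal operator, extended by the evaluation maps to the spaces $N_C|_{w_i}/T_{w_i}Q_i$. Call $C$ \emph{nondegenerate} if $D_C$ is invertible. Call a special torus \emph{$m$-nondegenerate} if $D_C$ is invertible on every cover of degree at most $m$.

\begin{prop}\label{closedcount}
A neighborhood of $C$ embeds in a closed background. In any such background the following hold.
\begin{itemize}
\item[(a)] If $C$ is nondegenerate, then it is isolated and $\nu(C)=1$.
\item[(b)] If $C$ is an $m$-nondegenerate special torus with $m\ge2$, then $dC$ is isolated and $\nu(dC)=q(C,d)$ for $d\le m$.
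\end{itemize}
\end{prop}

\begin{proof}
Put $m=1$ in case (a), and set
\[
P_C(\zeta)=1+\sum_{d=1}^m\nu(dC)\,\zeta^d\ \in\ (\ZZ/2)[\zeta]/(\zeta^{m+1}).
\]
By \eqref{weights} we must show that $P_C=(1+\zeta)^{-\epsilon(C)}$, where the sign is immaterial for $m=1$. We use induction on $m$.

\medskip\noindent\emph{Step 1: nearby currents.} Let $\cF(\eta)=0$ be the equation saying that the graph of a small section $\eta$ of $N_C$ is holomorphic and meets the constraints. Its linearization is $D_C$. Suppose that $J_n\to J$, and take $J_n$-holomorphic currents of class $d[C]$ in shrinking neighborhoods of $C$. They converge to $dC$. If $d=1$, they are eventually graphs of small sections, by Allard's theorem \cite{Al}.

Now let $C$ be a special torus. Its neighborhood is aspherical and has zero intersection form. By adjunction, every component of these currents is an embedded torus, and distinct components are disjoint. There can be no sphere bubbles, and the domains cannot degenerate, since all components of the limit would then be spheres. So each torus converges smoothly to an unbranched cover of $C$. It is thus given by a small zero of $\cF$ on a cover of degree at most $d$.

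The implicit function theorem now shows that the currents in the proposition are isolated. By Lemma~\ref{degree}, $P_C$ is constant along any path of data on which the relevant nondegeneracy persists.

\medskip\noindent\emph{Step 2: the K\"ahler model.} Let $g$ be the genus of $C$ and let $n=C\cdot C$. Nondegeneracy gives $n\ge g-1$. So a genus $g$ Riemann surface has a line bundle $\mathcal L$ of degree $n$ with $H^1(\mathcal L)=0$. For a special torus, take $\mathcal L$ of infinite order. Give the ruled surface $S=\mathbb P(\mathcal L\oplus\mathcal O)$ a K\"ahler form for which the section with normal bundle $\mathcal L$ has the area of $C$. Identify neighborhoods of $C$ and this section symplectically, and extend $J$ over $S$. By excision we may compute in $S$.

First take the integrable structure on $S$, with the constraints in general position along $C$. Each constraint cuts down $H^0(\mathcal L)$ by its codimension, so $D_C$ is invertible. For a special torus, $\mathcal O_{dC}(dC)$ is filtered by $\mathcal L,\dots,\mathcal L^d$ and has no cohomology. Theorem~\ref{kahler} gives $\nu(dC)=1$ for $d\le m$. Since $\epsilon=1$ here, the formula holds.

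Join these data to the original ones by a path of constraints and compatible structures $J_t$ that keep $C$ holomorphic. We show that the formula persists along the path.

\medskip\noindent\emph{Step 3: a generic path.} Every antilinear map $TC\to N_C$ extends to a variation of $J$ through compatible structures, and to leading order this map is the resulting change in $\cF$. So we may add to the degree $k$ part of $\cF$ any fiberwise homogeneous polynomial $B(\eta)$ of degree $k$, using a variation that vanishes to order $k$ along $C$. For $k=0$ this holds to first order in the variation.

Take $k=1$, and twist $D_C$ by the characters $\pi_1(C)\to S^1$ of finite order. In case (a), use only the trivial character. We claim that, in the interior of a generic path, the operators for non-real characters are invertible. We also claim that those for real characters degenerate at finitely many times, one at a time, transversally and with one-dimensional kernel.

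Suppose that two local solutions of $D_Cu=0$ satisfy $u_2=fu_1\ne0$ with $f$ real. Then $\bar\partial f=0$, so $f$ is constant. By unique continuation, kernel elements $u_1,u_2$ for different real characters are therefore linearly independent on a dense open set. The same holds for the real and imaginary parts of a kernel element for a non-real character. Hence the maps $B\mapsto Bu$ and $B\mapsto(Bu_1,Bu_2)$ are onto the cokernels. The constraints do not affect this, because a nonzero element of the extended cokernel has a nonzero integrable component on $C$.

By Sard--Smale, the spaces of tuples $(t,u)$ and $(t,u_1,u_2)$ with nonzero kernel elements are generically regular 1-manifolds. Those with a free action of $\CC^*$ or $(\RR^*)^2$ must be empty. This proves the claims.

\medskip\noindent\emph{Step 4: crossing a wall.} Let $t=0$ be a degenerate time, with kernel spanned by $u$ and cokernel spanned by $u^*$. Write $P_\pm$ and $\epsilon_\pm$ for the values at small $\pm t>0$, so that $\epsilon_+=-\epsilon_-$. Lyapunov--Schmidt reduction identifies the small zeros of $\cF$ with those of a real function $h(a,t)$, where $a$ is the coordinate on $\RR u$. If the character is nontrivial, we do this on its double cover $\widetilde C$. We have $h(0,t)=0$, and $h_{at}\ne0$ at the origin.

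On any fixed cover of $C$, the kernel is zero or is again $\RR u$. So covers yield no further zeros, and simple zeros of $h$ are nondegenerate on them.

Adding a term $B$ of degree $k\ge2$ changes the coefficient of $a^k$ in $h$ by $\int\langle u^*,B(u)\rangle$. It does not change $D_C$, so by Step 1 it does not change $P_\pm$. We use this to make the coefficient of $a^2$ nonzero for the trivial character, and the coefficient of $a^3$ nonzero otherwise. Then $dC$ is isolated at $t=0$, and a thin window around it is isolating for all nearby data.

\emph{The trivial character.} Use $k=0$ to introduce a second parameter $\sigma$, and choose signs so that $h_{aa}>0>h_\sigma$. For $t=0$ and $\sigma<0$ there are no zeros. For $\sigma\ge0$ and $(t,\sigma)\ne(0,0)$ there are two simple zeros $a_1<a_2$. They give curves $C_1,C_2$, whose series are constant on this connected region. Lemma~\ref{degree} and multiplicativity give $P_{C_1}P_{C_2}=1$. Along $\sigma=0$, the curve $C$ is $C_1$ for one sign of $t$ and $C_2$ for the other. Hence
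\begin{equation}\label{fold}
P_+P_-=1 .
\end{equation}

\emph{A character of order two.} Now $h$ is odd in $a$. For one sign of $t$, say $t>0$, it has two further simple zeros $\pm a$. They are exchanged by the deck transformation, and give one embedded torus $C'$ of class $2[C]$, disjoint from $C$. Thus $P_-(\zeta)=P_+(\zeta)P_{C'}(\zeta^2)$.

To find $\epsilon(C')$, note that $\epsilon$ is the sign of the normal operator on any cover where all four real characters become trivial, because non-real characters contribute even spectral flow. The cover with fundamental group $2\pi_1(\widetilde C)$ serves for both $C$ and $C'$. On it, the sign of a zero is the sign of $h_a$ times a fixed constant. At $\pm a$, the derivative $h_a$ has the same sign as at $a=0$ for $t<0$. So $\epsilon(C')=\epsilon_-$. The inductive hypothesis for $\lfloor m/2\rfloor$ now gives
\begin{equation}\label{pitchfork}
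P_-=P_+\,(1+\zeta^2)^{-\epsilon_-}=P_+\,(1+\zeta)^{-2\epsilon_-}.
\end{equation}

By \eqref{fold} or \eqref{pitchfork}, the formula $P=(1+\zeta)^{-\epsilon}$ holds on one side of the wall if and only if it holds on the other.
\end{proof}

\section{Equating the counts on the cobordism}\label{equating}

Let $n(\Theta)\in\ZZ/2$ count the instantons on $\overline X_0$ in the spin-c structure $\s$ that have index $d(\s)$ and limit $\fc_\Theta$, together with a zero of $\alpha$ on each constraint.

\begin{theorem}\label{chain}
For large $r$ and small generic perturbations, every instanton on $\overline X_0$ in the spin-c structure $\s$ is asymptotic to some $\fc_\Theta$, and
\[
n(\Theta)=\sum_{\cC\in\cM(\Theta)}q(\cC).
\]
\end{theorem}

The main task is to compute $\nu$ for punctured curves. Fix $\Theta$ and $\cC=\sum d_kC_k\in\cM(\Theta)$. If an elliptic orbit has multiplicity $m$ in $\Theta$, then (G1) and (G2) give
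\begin{equation}\label{small}
0<m\theta<1 .
\end{equation}
Let $\tau$ be the trivialization given by $z$ at elliptic orbits, and the one with Conley--Zehnder index $0$ at hyperbolic orbits. All relevant iterates of elliptic orbits then have index $1$.

\subsection{Filling in the elliptic ends}

Near the cylinder over an elliptic orbit, the functions
\[
x=\exp\big(\tfrac{2\pi}\ell s-\tfrac12|z|^2+it\big),\qquad y=|x|^\theta z
\]
are holomorphic coordinates, by (G1); see \cite[\S2.e]{TI}. The tube $|z|<b$ becomes $\{|y|<b|x|^\theta\}\subset\CC^2$, and negative ends tend to the origin. By removal of singularities we can add the origin to each elliptic end of $C_k$. Call the resulting curve $\overline C_k$.

\begin{lemma}\label{fill}
The curves $\overline C_k$ are smooth and disjoint. In particular, each orbit of $\Theta$ is approached by exactly one end of one $C_k$.
\end{lemma}

\begin{proof}
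Suppose that $C_k$ has $n$ ends of total multiplicity $m$ at an elliptic orbit, forming a braid of writhe $w$. By the relative adjunction formula \cite[\S3]{Hu}, this orbit contributes $w-m+n$ to $I(C_k)-\ind C_k$. By Milnor's formula, this is twice the $\delta$-invariant of $\overline C_k$ at the origin. For $k\ne l$, the pairing $Q_\tau(C_k,C_l)$ is the sum of the linking numbers of their braids, which is $\overline C_k\cdot\overline C_l$. The other terms of the ECH index are additive, and special curves have $Q_\tau=0$. Therefore
\[
I(\cC)=\sum_kd_k\big(\ind C_k+2\delta(\overline C_k)\big)+2\sum_{k<l}d_kd_l\,\overline C_k\cdot\overline C_l .
\]
All terms are nonnegative, and $I(\cC)=\sum\ind C_k$ by (G4). So the singularities and intersections vanish. Hyperbolic orbits have multiplicity one because $\Theta$ is admissible.
\end{proof}

\subsection{Capping off the orbits}

\begin{lemma}\label{cap}
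There is a strong symplectic cobordism $V=\bigsqcup V_k$ with positive boundary $(Y,\lambda)$, whose negative boundary consists of rational homology spheres, with the following property. For an admissible $J$ extending the given one, $\overline V$ contains disjoint embedded holomorphic planes $\Delta_\gamma$, one for each orbit $\gamma$ of $\Theta$. The plane $\Delta_\gamma$ is the cylinder over $\gamma$ on the positive end, and $Q_\tau(\Delta_\gamma)=0$. If $\gamma$ is elliptic, then $(x,y)$ extends to a biholomorphism from a neighborhood of $\Delta_\gamma$ to a neighborhood of $\{y=0\}\subset\CC^2$.
\end{lemma}

\begin{proof}
Work with one $Y_k$. Choose a Legendrian link $\Lambda$ whose positive transverse push-off is the link of orbits. Negative stabilization preserves this property and lowers the contact framings as much as we wish. Let $Y_k'$ be the result of contact $(+1)$-surgery on $\Lambda$. Then $Y_k$ is obtained from $Y_k'$ by attaching Weinstein 2-handles with belt circles $\Lambda$ \cite{DG}. We may take the contact form on $Y_k'$ to be nondegenerate.

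Present $S^1\times S^2$ by a $0$-framed unknot. The vector $l$ of its linking numbers with $\Lambda$ is nonzero, since $[\Theta]\ne0$. For very negative framings, the linking matrix $B$ of $\Lambda$ is negative definite. The full linking matrix then has determinant $-(\det B)\,l^TB^{-1}l\ne0$, so $Y_k'$ is a rational homology sphere.

A handle has coordinates $p,q\in\CC=\RR^2$, Liouville form $2p\cdot dq+q\cdot dp$, and co-core $\{q=0\}$. On the disk
\[
p=\varrho e^{i\phi},\qquad q=if(\varrho)e^{i\phi},
\]
this form is $-\varrho f\,d\phi$. Take $f$ small, proportional to $\varrho$ near $0$ and to $\varrho^{-1/2}$ near the boundary, with $(\varrho f)'\ne0$ for $\varrho>0$. The disk is then symplectic and is tangent to the Liouville field near its boundary. For the appropriate sign of $f$, the boundary is the positive push-off of the belt circle. After a contact isotopy, a Liouville extension and a rescaling, the convex boundary is $(Y_k,\lambda)$ and the disks end on the orbits.

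The number $Q_\tau(\Delta_\gamma)$ is minus the surgery coefficient relative to $\tau$, so it is positive for very negative framings. Reduce it to zero by small symplectic blow-ups at points of $\Delta_\gamma$. Let $\kappa$ be the area that the disk loses.

Now let $\gamma$ be elliptic. On the end, $\omega=-d(d\varphi\circ J)$ with $\varphi=\frac12e^{2s}-\frac\kappa{2\pi}\log|x|$. Along $y=0$, the quantity $2\pi\,\partial\varphi/\partial\log|x|$ is the enclosed area of $\Delta_\gamma$, so $\varphi$ increases with $|x|$. Over an annulus in the end, use a regularized maximum to join $\varphi$ to $c+c'(|x|^2+|y|^2)$, for suitable $c$ and small $c'>0$. This gives a K\"ahler form near $\{y=0\}\subset\CC^2$ that equals $\omega$ for large $|x|$ and gives large disks the same area. The normal bundles agree relative to the end because $Q_\tau=0$. So the relative symplectic neighborhood theorem extends $(x,y)$ symplectically over $\Delta_\gamma$. Pull back the complex structure of $\CC^2$, and extend it to a compatible $J$ that also makes the other planes holomorphic.
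\end{proof}

We choose a window $U^-\subset\overline V$ with one component for each orbit of $\Theta$.

For an elliptic orbit of multiplicity $m$, take the set $\{|y|<b\max(1,|x|)^\theta\}$ with $b$ small. Give it the class $m\Delta_\gamma$ and $m$ distinct point constraints $(0,c_j)$ with $|c_j|<b/4$. A current of this window is the divisor of a polynomial $y^m+a_1(x)y^{m-1}+\dots+a_m(x)$, where $a_k$ is entire and $O(|x|^{k\theta})$. By \eqref{small}, each $a_k$ is constant. So the only current is $\sum_j\{y=c_j\}$.

For a hyperbolic orbit, $\Delta_\gamma$ has index one and is regular by automatic transversality \cite{We}. Choose an arc constraint through it that kills the kernel. In a thin window, $\Delta_\gamma$ is then the only current, as in Step 1 of Proposition~\ref{closedcount}.

Thus $U^-$ is isolating. Call its unique current $\mathcal D$.

\subsection{Closing up the curves}

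Take a thin neighborhood of $\cC$, and enlarge it far down the end so that it has the same tubes as $U^-$. Every current of this window belongs to the finite set $\cM(\Theta)$, so we may assume that $\cC$ is the only one. By Lemma~\ref{fill}, the window has one component for each $C_k$. Let $U^+$ be the union of those for which $C_k$ is punctured. Join $\overline X_0$ and $\overline V$ along $Y$ to form $W_R$, with its window $U_R$.

\begin{prop}\label{closeup}
For large $R$, the window $U_R$ is isolating and has exactly one current. This current is a disjoint union of closed embedded nondegenerate curves, each of multiplicity one.
\end{prop}

\begin{proof}
At an elliptic orbit, translation along the neck identifies the point $(x,y)$ of the cap with the point $(\delta_Rx,\delta_R^\theta y)$ of the tube, where $\delta_R\to0$. So for a fixed small $x_0$, the corresponding part of $U_R$ is the subset
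\begin{equation}\label{region}
\{|x|<x_0,\ |y|<b\max(\delta_R,|x|)^\theta\}
\end{equation}
of $\CC^2$. Its constraints are $(0,y_j)$, with $y_j=\delta_R^\theta c_j\to0$. Enlarge \eqref{region} to all of $\{|x|<x_0\}$. In this chart only the constraints depend on $R$.

By compactness for holomorphic currents, the currents of $U_R$ converge as $R\to\infty$ to the unique currents of $U^+$ and $U^-$, with trivial cylinders in between. In the chart $\{|x|<x_0\}$ they are divisors of monic polynomials in $y$. The coefficients converge on a circle, and hence inside it. So the limit there is $d_k\overline C_k$. We now find all currents close to this limit, one component at a time.

\emph{Special planes.} Here $\overline C_k$ is a sphere with trivial normal bundle, transverse to $\{x=0\}$. A neighborhood of it is foliated by holomorphic spheres. By positivity of intersections, any closed curve in this neighborhood is a union of leaves. The $d_k$ constraints lie on distinct leaves. So the current consists of these $d_k$ leaves, each of multiplicity one. Each leaf is nondegenerate with its one point constraint.

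\emph{Other components.} Here $d_k=1$. At an elliptic end of multiplicity $m$, a holomorphic curve near $\overline C_k$ passes through the points $(0,y_j)$ if and only if
\begin{equation}\label{sums}
\frac1{2\pi i}\oint y^l\,\frac{dx}x=\sum_{j=1}^my_j^l\qquad(1\le l\le m).
\end{equation}
The integral is over a loop of fixed size on the curve. Its left side is a smooth function of a normal section, independent of $R$, and its right side tends to zero.

A normal deformation that is holomorphic near the origin solves the linearization of \eqref{sums} exactly when it vanishes there to order $m$. For $m\ge2$, this is seen by writing $\overline C_k$ as $x=f(y)$, with $f$ vanishing to order $m$. The linearized conditions then say that $\dot f/f$ has no pole. The variation of $z$ at fixed $x$ is $-|x|^{-\theta}\dot f/f'$, and by \eqref{small} it decays on the cylindrical end under exactly the same condition. For $m=1$, both conditions say that $\dot y=0$ at $x=0$. Filling in the end raises the index by $2m$, which is the number of real conditions in \eqref{sums}. Thus the constrained operator of $\overline C_k$ has the same kernel and index as that of $C_k$. It is invertible by (G4).

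Splice each hyperbolic end of $\overline C_k$ to its plane $\Delta_\gamma$. These ends are simply covered and lie over distinct orbits. The result is therefore an embedded closed surface, which is holomorphic and satisfies the constraints up to errors that tend to zero. The asymptotic operators are invertible, so patching the inverses on the pieces gives an inverse of the linearization, bounded in H\"older norms independently of $R$. The implicit function theorem gives exactly one solution in a ball of fixed radius. It is nondegenerate and tends to the center of the ball. Since the $y_j$ are distinct, \eqref{sums} is equivalent to the point constraints to first order as well. Finally, the limit has multiplicity one, so by Allard's theorem every current of this component of $U_R$ is eventually a graph in this ball.

\emph{Containment.} It remains to check that the curves just found lie in the smaller set \eqref{region}. Their defining polynomials are uniformly Lipschitz near the origin, so $\prod_j|y-y_j|\le C|x|$ on them. At any point, either $|y|\le b\delta_R^\theta/2$, or $|y|\ge2\max|y_j|$. In the second case $|y|\le C'|x|^{1/m}$. By \eqref{small}, this is less than $b|x|^\theta$ when $|x|$ is below a constant independent of $R$. Elsewhere the curves converge to curves inside $U^+$ and $U^-$.
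\end{proof}

\subsection{Proof of Theorem~\ref{chain}}

Propositions~\ref{closeup}, \ref{excision} and~\ref{closedcount}(a), together with Lemma~\ref{empty}, give $\nu(U_{R_0})=1$ for a large fixed $R_0$. By Lemma~\ref{stretch},
\[
\nu(U^+)\,\nu(U^-)=1,\qquad\text{and so}\qquad\nu(U^+)=1 .
\]
If $N=0$, then $U^+$ is empty and this is Lemma~\ref{empty}. Now excise the closed components of $\cC$ one at a time. Proposition~\ref{closedcount} gives
\begin{equation}\label{nuq}
\nu(\cC)=q(\cC).
\end{equation}

We finish by adding up the local counts, at first without abstract perturbations. Let $r$ be large. By Theorem~\ref{compact}, (G2) and Theorem~\ref{iso}(a), every instanton on $\overline X_0$ in the spin-c structure $\s$ has some $\fc_\Theta$ as its limit. Action decreases along holomorphic curves, so the same is true of the lower limit of any instanton on $\RR\times Y$ whose upper limit is of this kind.

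Consider possibly broken instantons with total index $d(\s)$ and final limit $\fc_\Theta$ that meet the constraints, with $r\to\infty$. By Theorems~\ref{compact} and~\ref{iso}(c) and by (G3), a subsequence converges to some $\cC\in\cM(\Theta)$ with no further levels. Thus all intermediate monopoles equal $\fc_\Theta$, and the instantons are unbroken. For large $r$ each lies in the window of exactly one $\cC$. The constrained moduli space is therefore compact, with degree $\sum_\cC\nu(\cC)$.

For fixed $r$, solutions with perturbations tending to zero converge to possibly broken unperturbed solutions. So small perturbations change neither the possible limits nor this degree. The theorem follows from \eqref{nuq}.\qed

\section{Relation to the closed Seiberg--Witten invariant}\label{relation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X(T)$ be $X$ with a neck of length $T$ inserted along $Y$. Continue $\omega|_{X_0}$ down the neck as in Section~\ref{review}, and then over $\cN$ by a constant multiple of $\omega$. This gives a closed form $\omega_T$ cohomologous to $\omega$. Choose a metric on $\cN$, independent of $T$, that makes it self-dual. This is possible because, away from the zero circles, such conformal classes correspond to compatible almost complex structures. Extend $\widehat\omega$ over $\cN$, independently of $T$, as a nonnegative function times $\omega_T$.

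We obtain Seiberg--Witten equations on $X(T)$ with perturbing form $-r\widehat\omega+O(1)$. The harmonic form $\omega_T$ is bounded in $L^1$, so its pairing with this perturbation tends to $-\infty$ with $r$, uniformly in $T$. Thus for fixed large $r$ we are in the chamber determined by $\omega$, for every $T$. The values of $\alpha$ form a section of the universal line bundle over $X_0$. Hence requiring $\alpha$ to vanish at a point, or somewhere on a loop, represents the usual cohomology class of degree 2 or 1. So the constrained count on $X(T)$ is the value of $SW_X(\s)$ on the chosen loops.

Choose small generic perturbations and let $T\to\infty$. As in the proof of Theorem~\ref{chain}, every monopole at which a limit can break is some $\fc_\Theta$. In particular it is irreducible. The piece on $\overline X_0$ has index at least $d(\s)$, the pieces on $\overline\cN$ have nonnegative index, and nonconstant flow lines have positive index. The total index is $d(\s)$, so no flow lines occur. Gluing \cite[\S26]{KM} gives
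\begin{equation}\label{pairing}
SW_X(\s)(\text{loops})=\Big\langle\sum_\Theta n(\Theta)\,\fc_\Theta,\ z_1\otimes\dots\otimes z_N\Big\rangle .
\end{equation}
Here $z_k\in\widehat{CM}_*(Y_k)$ counts index zero solutions on the completion of the $k$th copy of $S^1\times B^3$. Its class is the relative invariant of $S^1\times B^3$, which does not depend on the metric or perturbation.

This class is the generator of top degree. Indeed, $\widehat{HM}_*(S^1\times S^2)$ is free of rank one over $\Lambda^*H_1\otimes(\ZZ/2)[U]$, generated in top degree \cite[\S36]{KM}. Attaching a 2-handle along the circle turns $S^1\times B^3$ into $B^4$. The cobordism map therefore sends $[z_k]$ to the generator of $\widehat{HM}_*(S^3)$. It commutes with the $U$-map and kills the image of the $H_1$-action. So the homogeneous class $[z_k]$ must be the generator.

By additivity of the index, the monopoles with index $d(\s)$ on $\overline X_0$ are those with the degree of $z_1\otimes\dots\otimes z_N$. By Theorem~\ref{iso}(b) and (c), $\Phi_{Gr}$ therefore lies in the lowest nonzero degree of ECH. By Theorem~\ref{chain}, it corresponds to the cocycle $\sum n(\Theta)\fc_\Theta$. The right side of \eqref{pairing} is then the coefficient of $[\Phi_{Gr}]$, which is the value of $Gr_{X,\omega}(\s)$ on the chosen loops.
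\end{proof}

\appendix
\section{Appendix: the energy bound on non-exact cobordisms}

Put $\en=r\,|1-|\alpha|^2|$. The published proofs of Theorem~\ref{compact} consist of a uniform bound on the integral of $\en$ over unit balls, together with the following three results \cite[\S3--4]{TIV}, \cite[\S7]{HT}. Their proofs use that $\omega$ is closed and that $\mu$ is bounded with its derivatives. They do not use exactness on the compact pieces.

\begin{itemize}
\item[(A1)] One has $|\alpha|\le1+C/r$ and $r^2|\beta|^2\le C(1+\en)$.
\item[(A2)] There is a constant $T_0\ge1$ with the following property. Suppose that the drop of $\fa$ is $O(r^2)$, and that $\int\en\le K$ on a cylinder segment of length $2T_0+1$. Then $|F_A|\le C_K(1+\en)$ on the middle unit segment, for large $r$.
\item[(A3)] If $\int\en$ is uniformly bounded on unit balls and the drop of $\fa$ is $O(r)$, then the convergence statements of Theorem~\ref{compact} hold.
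\end{itemize}

We prove the bounds required in (A3), and the bound on $\En$, following the idea of \cite[\S5]{TIV}. The first hypothesis of (A2) is automatic, because a monopole in a torsion spin-c structure has $|F_A|\le Cr$ and hence $|\fa|\le Cr^2$. By (A1) and \eqref{SW},
\begin{equation}\label{pointwise}
|F_A^+|\le C(1+\en),\qquad \en\,d\mathrm{vol}\le\widehat\omega\wedge iF_A+C\,d\mathrm{vol}.
\end{equation}

\emph{Step 1: Stokes' theorem.} Consider a connected slice at height $s$ in a cylinder, and scale $\omega$ to be $d(e^{2s}\lambda)$ there. The integral of $\omega\wedge iF_A$ over everything beneath the slice is $e^{2s}(\En(s)+O(1))$. The bounded term comes from pairing $c_1(E)$ with the relative class of $\omega$ on the compact piece beneath, if there is one. This is the only effect of non-exactness.

By \eqref{pointwise}, if $\En(s)\le K$ with $K\ge1$, then $\int\en$ and the energies of slices are at most $CK$ within any fixed distance below the slice. If there is no positive end, then $\int_W\omega\wedge iF_A$ is a topological constant, and the same bounds hold on and near the top compact piece. So it suffices to show that a bound on $\En$ at one slice propagates down the whole cylinder. On a positive end, start at an arbitrarily high slice.

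\emph{Step 2: good slices.} Suppose that $\En(s)\le K$. The Weitzenb\"ock formula and \eqref{pointwise} give $\frac12d^*d|\psi|^2+|\nabla_A\psi|^2\le C(1+\en)$. Integrate this against a cutoff function and use Step 1. We find $s'\in[s-T_0-1,s-T_0]$ with
\[
\int_{\{s'\}\times Y}\big(\en+|\nabla_A\psi|^2\big)\le CK .
\]
On this slice, (A2) gives $\|F_A\|_{L^1}\le C_K$ and $\|F_A\|_{L^\infty}\le C_Kr$. In Coulomb gauge, the Sobolev inequality then gives
\[
|cs(A)|\le C\big(1+\|F_A\|_{L^{3/2}}\big)^2\le C_Kr^{2/3}.
\]
The Dirac term in \eqref{action} is at most $Cr\sqrt K$. Hence, for $r$ large depending on $K$,
\begin{equation}\label{good}
\big|\En(s')+2\fa(s')/r\big|\le C_0\sqrt K,
\end{equation}
where $C_0$ is independent of $K$.

\emph{Step 3: iteration.} Starting from the given slice, Steps 1 and 2 produce a slice $s_1$ on which both $\En$ and $-2\fa/r$ are at most some constant $K_1\ge1$. Fix $K$ with $K_1+C_0\sqrt K\le K$. If $\En(s_j)\le K$, let $s_{j+1}$ be the slice given by Step 2. Since $\fa$ decreases with $s$, \eqref{good} gives
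\[
\En(s_{j+1})\le-2\fa(s_1)/r+C_0\sqrt K\le K .
\]
The slices $s_j$ descend the whole cylinder with bounded gaps. Step 1 now bounds $\En$ and the local integrals of $\en$ everywhere, and \eqref{good} shows that the drop of $\fa$ is $O(r)$.\qed

\begin{thebibliography}{99}
\bibitem{Al} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).
\bibitem{Ba} S. Bauer, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. 155 (2004).
\bibitem{Br} S. B. Bradlow, \emph{Vortices in holomorphic line bundles over closed K\"ahler manifolds}, Comm. Math. Phys. 135 (1990).
\bibitem{Ch} G. Chen, \emph{On cobordism maps on periodic Floer homology}, arXiv:1709.04270.
\bibitem{CG} D. Cristofaro-Gardiner, \emph{The absolute gradings on embedded contact homology and Seiberg--Witten Floer cohomology}, Algebr. Geom. Topol. 13 (2013).
\bibitem{DG} F. Ding and H. Geiges, \emph{A Legendrian surgery presentation of contact 3-manifolds}, Math. Proc. Cambridge Philos. Soc. 136 (2004).
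\bibitem{Do} S. K. Donaldson, \emph{The Seiberg--Witten equations and 4-manifold topology}, Bull. Amer. Math. Soc. 33 (1996).
\bibitem{FM} R. Friedman and J. W. Morgan, \emph{Obstruction bundles, semiregularity, and Seiberg--Witten invariants}, Comm. Anal. Geom. 7 (1999); arXiv:alg-geom/9509007.
\bibitem{G1} C. Gerig, \emph{Taming the pseudoholomorphic beasts in $\RR\times(S^1\times S^2)$}, Geom. Topol. 24 (2020), 1791--1839.
\bibitem{G2} C. Gerig, \emph{Seiberg--Witten and Gromov invariants for self-dual harmonic 2-forms}, arXiv:1809.03405.
\bibitem{Hu} M. Hutchings, \emph{Lecture notes on embedded contact homology}, in Contact and Symplectic Topology, Bolyai Soc. Math. Stud. 26 (2014).
\bibitem{HT} M. Hutchings and C. H. Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions, II}, Geom. Topol. 17 (2013); arXiv:1111.3324.
\bibitem{Ja} S. Jabuka, \emph{Grafting Seiberg--Witten monopoles}, Algebr. Geom. Topol. 3 (2003); arXiv:math/0110285.
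\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and Three-Manifolds}, Cambridge University Press, 2007.
\bibitem{Tcpt} C. H. Taubes, \emph{$SW\Rightarrow Gr$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996); revised in \cite{Tbook}.
\bibitem{Tcount} C. H. Taubes, \emph{Counting pseudo-holomorphic submanifolds in dimension 4}, J. Differential Geom. 44 (1996).
\bibitem{Tbook} C. H. Taubes, \emph{Seiberg--Witten and Gromov Invariants for Symplectic 4-Manifolds}, International Press, 2000.
\bibitem{TI} C. H. Taubes, \emph{Embedded contact homology and Seiberg--Witten Floer cohomology I}, Geom. Topol. 14 (2010); arXiv:0811.3985.
\bibitem{TIV} C. H. Taubes, \emph{Embedded contact homology and Seiberg--Witten Floer cohomology IV}, Geom. Topol. 14 (2010).
\bibitem{We} C. Wendl, \emph{Automatic transversality and orbifolds of punctured holomorphic curves in dimension four}, Comment. Math. Helv. 85 (2010).
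\end{thebibliography}

\end{document}
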